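\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conc}{\mathfrak{c}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sd}{sd}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Berry--Esseen Theorems for Gromov Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate of convergence in the central limit theorem for non-elementary, non-arithmetic discrete random walks on an arbitrary Gromov hyperbolic space. If the second moment is finite, the law of the distance travelled in $n$ steps is within $O(n^{-1/2})$, in Kolmogorov distance, of the law of a sum of $n$ independent and identically distributed real variables. It follows that the Berry--Esseen rate $n^{-1/2}$ holds if and only if the third moment is finite. The same is true for the translation length. The main step is to show that hyperbolicity forces the long range interactions between the steps to be summable over dyadic scales.
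\end{abstract}

\section{Introduction}

For a normalized sum of $n$ independent copies of a real random variable with a finite third moment, the error in the central limit theorem is $O(n^{-1/2})$. This is the theorem of Berry and Esseen, and Ibragimov \cite{Ib} found the exact conditions for each rate $n^{1-p/2}$ with $2<p\le3$. For products of random matrices, the rate $n^{-1/2}$ was obtained by Le Page \cite{LP} under an exponential moment, by Cuny, Dedecker, Merlev\`ede and Peligrad \cite{CDMP} under a fourth moment, and by Dinh, Kaufmann and Wu \cite{DKW} in $\mathrm{SL}_2(\mathbb C)$ under a third moment. Recently Cai, Shao, Xiao and Zhang \cite{CSXZ} reached the rate $n^{1-p/2}$ under a moment of order $p\in(2,3]$, for strongly irreducible proximal products in every dimension.

We study the same question for isometries of a Gromov hyperbolic space $(X,d)$, which need not be proper, geodesic or separable. Fix $x_0\in X$, and write $|g|=d(gx_0,x_0)$ and $\tau(g)=\lim|g^k|/k$ for an isometry $g$. Let $\mu$ be a countably supported probability measure on the isometry group. Moments of $\mu$ are moments of $|g|$. We call $\mu$ \emph{non-elementary} if the semigroup generated by its support contains two loxodromic elements with disjoint fixed point sets. We call it \emph{non-arithmetic} if $\tau$ is non-constant on $\supp\mu^{*n}$ for some $n$. A non-elementary measure is automatically non-arithmetic if it is symmetric, or if its support generates a group as a semigroup. Let $Z_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$, and let $A=\lim\E|Z_n|/n$ be the drift.

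After the work of Sawyer and Steger \cite{SS} and Ledrappier \cite{Le} on free groups, Bj\"orklund \cite{Bj} proved a central limit theorem and a law of the iterated logarithm for $|Z_n|$. He assumed an exponential moment, and that the horofunction boundary coincides with the Gromov boundary, as it does for Green metrics on hyperbolic groups. Benoist and Quint \cite{BQ} proved the central limit theorem on proper quasiconvex spaces under a second moment, and other approaches are due to Gou\"ezel \cite{Go17} and to Mathieu and Sisto \cite{MS}. Choi \cite{Ch} proved both limit laws on arbitrary hyperbolic spaces, for $|Z_n|$ and for $\tau(Z_n)$, and showed that the second moment is necessary. An almost sure invariance principle for Green metrics appears in \cite{AS}.

Much less is known about the rate, and Corso \cite{Co} lists the Berry--Esseen bound among the natural further questions on random walks induced by isometric actions. The results on matrices apply to spaces with a linear model, such as real hyperbolic spaces. The spectral methods of \cite{Bj,Go17} need special metrics, together with an exponential moment or finite support. For general hyperbolic spaces, the best bound we know of is $O(n^{-1/5})$ under a third moment, in an early preprint version of Choi's series \cite{Ch2}; we quote this exponent from memory and make no use of it.

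Let $\sigma^2$ be the limiting variance, let $\Phi$ be the standard normal distribution function, and put
\[
\Delta_n=\sup_{x\in\R}\big|\Pb\big(|Z_n|-nA\le x\sigma\sqrt n\big)-\Phi(x)\big|.
\]

\begin{thm}\label{thm:BE}
Let $\mu$ be a countably supported, non-elementary and non-arithmetic probability measure with finite second moment on the isometry group of a Gromov hyperbolic space. Then $\sigma>0$, and:
\begin{enumerate}
\item $\Delta_n=O(n^{-1/2})$ if and only if $\int|g|^3\,d\mu(g)<\infty$;
\item for $2<p<3$, $\Delta_n=O(n^{1-p/2})$ if and only if $\mu\{|g|>R\}=O(R^{-p})$ as $R\to\infty$.
\end{enumerate}
The same statements hold with $\tau(Z_n)$ in place of $|Z_n|$.
\end{thm}

This covers all word metrics and Green metrics on non-elementary hyperbolic groups, all $\mathrm{CAT}(-1)$ spaces, and curve graphs. The order $n^{-1/2}$ cannot be improved, since for an integer-valued metric the law of $|Z_n|$ has an atom of at least that order.

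Theorem \ref{thm:BE} follows from a more general statement, which reduces questions about the rate to the commutative case.

\begin{thm}\label{thm:main}
Let $\mu$ be as in Theorem \ref{thm:BE}. There are a function $h\colon\supp\mu\to\R$, with $h(g)-|g|$ bounded, and constants $\rho\ge0$ and $C$ with the following property. Let $N_1,N_2,\dots$ be independent standard Gaussian variables, independent of the $g_i$, and put
\[
T_n=\sum_{i=1}^n\big(h(g_i)+\rho N_i\big).
\]
Then $T_1$ has mean $A$ and variance $\sigma^2>0$, and for all $n\ge1$,
\[
\sup_{x\in\R}\big|\Pb(|Z_n|\le x)-\Pb(T_n\le x)\big|\le\frac C{\sqrt n}.
\]
The same bound holds with $\tau(Z_n)$ in place of $|Z_n|$.
\end{thm}

The difficulty is that Gromov products are controlled only up to an additive constant. Steps in the remote past and future can therefore still change the effect of the present step, and hyperbolicity gives no evident rate of decay for this influence. Such a rate is the input to the methods used for matrices, and to general results on weak dependence such as \cite{Ji}. We measure the interaction between steps at distance about $2^k$ by a number $\alpha_k$. Orthogonality gives $\sum\alpha_k^2<\infty$, which would leave a logarithmic loss. Our main new point, Lemma \ref{lem:key}, is that $\sum\alpha_k<\infty$ always holds. The reason is that along a long trajectory there are times at which the contributions of different scales reinforce each other, whereas hyperbolicity bounds their total.

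The geometric input comes from Gou\"ezel \cite{Go22}, who builds on the Schottky sets of \cite{BMSS}. Treating the distance as an additive cocycle with a defect, and splitting time dyadically, are ideas of Mathieu and Sisto \cite{MS}.

Section \ref{sec:rw} contains the geometric estimates. In Section \ref{sec:model} we replace the distance by a stationary model and prove that its interactions are summable. Section \ref{sec:proofs} proves the two theorems.

\section{Random Walks and Gromov Products}\label{sec:rw}

\subsection{Notation}

The Gromov product is $(y,z)_w=\frac12(d(y,w)+d(z,w)-d(y,z))$, and we fix $\delta\ge 0$ such that
\[
(x,z)_w\ge\min\{(x,y)_w,(y,z)_w\}-\delta\qquad\text{for all }x,y,z,w\in X.
\]
From now on $\mu$ is as in Theorem \ref{thm:BE}. The letters $C,c$ denote positive constants which depend only on $X,x_0,\mu$ and may change from line to line.

Extend $(g_i)$ to an independent sequence indexed by $\Z$. Put $Z_0=e$, $Z_{-n}=g_0^{-1}\cdots g_{-n+1}^{-1}$ and $x_n=Z_nx_0$. The reflected walk $(x_{-n})_{n\ge0}$ satisfies the same hypotheses as $(x_n)_{n\ge0}$. For integers $a\le b\le c$ define
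\[
Q_{a,b}=d(x_a,x_b)=|g_{a+1}\cdots g_b|,\qquad
\Psi_{a,b,c}=Q_{a,b}+Q_{b,c}-Q_{a,c}=2(x_a,x_c)_{x_b}.
\]
Thus $0\le\Psi_{a,b,c}\le2\min\{Q_{a,b},Q_{b,c}\}$. Intervals of indices are intervals in $\Z$. For $I\subset\Z$, we write $\E_I$ for conditional expectation given $(g_i)_{i\in I}$, with the abbreviations $\E_{\le b}$ and $\E_{>b}$.

\subsection{Deviation inequalities}

We use the following results, which need no moment assumption.

\begin{thm}[Gou\"ezel {\cite[Theorems 1.1 and 1.3, Corollary 3.13]{Go22}}]\label{thm:G}\
\begin{enumerate}
\item[(a)] The sequence $x_n$ converges almost surely to a boundary point $x_\infty$, and there is $\kappa>0$ such that $\Pb((x_n,x_\infty)_{x_0}\le\kappa n)\le e^{-\kappa n}$ for all $n$. Here $(y,x_\infty)_{x_0}$ is the infimum of $\liminf_k(y,z_k)_{x_0}$ over sequences $z_k\to x_\infty$.
\item[(b)] There are $K_0$, $M$ and a finite non-empty set $\mathcal S\subset\supp\mu^{*M}$ such that, for all $y,z\in X$, at least half of the elements $s\in\mathcal S$ satisfy $(y,sz)_{x_0}\le K_0$.
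\end{enumerate}
\end{thm}

By (a) and hyperbolicity,
\begin{equation}\label{eq:escape}
\Pb\big((x_m,x_n)_{x_0}\le\kappa m-\delta\big)\le2e^{-\kappa m}\qquad(1\le m\le n).
\end{equation}
By (b), conditioning on $g_{M+1},\dots,g_m$, there is $p_0>0$ with
\begin{equation}\label{eq:schottky}
\Pb\big((y,x_m)_{x_0}\le K_0\big)\ge p_0\qquad(y\in X,\ m\ge M).
\end{equation}
We choose the constants so that these bounds also hold for the reflected walk.

Inequalities of the next type go back to \cite{BQ,MS}, and versions with sharp exponents are due to Choi \cite{Ch,Ch2}. We include a short proof of the form we need.

\begin{lem}\label{lem:dev}
For all $a\le b\le c$ and $R\ge1$,
\begin{gather}
\Pb(\Psi_{a,b,c}>R)\le CR^{-7/2},\label{eq:tail}\\
\E_{\le b}\big[\Psi_{a,b,c}^{7/4}\big]\le C,\qquad\E_{>b}\big[\Psi_{a,b,c}^{7/4}\big]\le C\qquad\text{almost surely.}\label{eq:cond}
\end{gather}
\end{lem}

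\begin{proof}
Put $M_r=|g_1|+\dots+|g_r|$ and $K_1=K_0+\delta$. We claim that
\begin{equation}\label{eq:shadow}
\Pb\big((y,x_n)_{x_0}>M_r+K_1\big)\le Ce^{-c\sqrt r}\qquad(y\in X,\ n\ge0,\ r\ge1).
\end{equation}
The event is empty if $n\le r$, so let $n>r$. Put $m=\lfloor\sqrt r\rfloor$. We may assume that $m\ge M$ and $\kappa m-\delta\ge K_1$. On the event in \eqref{eq:shadow}, a change of base point gives $(y,x_n)_{x_{jm}}>K_1$ for $0\le j<m$. By \eqref{eq:escape}, outside an event of probability $2me^{-\kappa m}$ we also have $(x_{(j+1)m},x_n)_{x_{jm}}>K_1$ for these $j$. Hyperbolicity then gives $(y,x_{(j+1)m})_{x_{jm}}>K_0$ for all $0\le j<m$. By \eqref{eq:schottky} and the Markov property, this has probability at most $(1-p_0)^m$. The claim follows.

By stationarity we may take $b=0$. Let $r=\lceil R^{1/20}\rceil$, so that $\Pb(M_r>R)\le Cr^2R^{-2}\le CR^{-19/10}$. Applying \eqref{eq:shadow} with $y=x_a$ shows that the conditional tail of $\Psi_{a,0,c}$, given $(g_i)_{i\le0}$, is $O(R^{-19/10})$. This and the reflected statement give \eqref{eq:cond}.

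Let $M'_r$ be the analogue of $M_r$ for the reflected walk. Outside an event of probability $Ce^{-c\sqrt r}$ we have $\frac12\Psi_{a,0,c}\le\min\{M_r,M_r'\}+K_1$. Since $M_r$ and $M'_r$ are independent, the tail of $\Psi_{a,0,c}$ is $O(R^{-19/5})$. This gives \eqref{eq:tail}.
\end{proof}

In particular the variables $\Psi_{a,b,c}$ are bounded in $L^3$. Hence $n\mapsto\E Q_{0,n}$ is additive up to a bounded error, and
\begin{equation}\label{eq:mean}
|\E Q_{0,n}-nA|\le C .
\end{equation}

\subsection{A local majorant}

The defect $\Psi_{a,0,c}$ need not be well approximated by functions of the steps near time $0$. It is, however, dominated by a variable which is.

\begin{lem}\label{lem:maj}
There are non-negative variables $\Pi_1\le\Pi_2\le\cdots$, with $\Pi_r$ a function of $(g_i)_{-r<i\le r}$, whose limit $\Pi$ lies in $L^2$ and which satisfy
\[
\|\Pi-\Pi_r\|_2\le Cr^{-3/4},\qquad\Pb(\Psi_{a,0,c}>\Pi_r)\le C/r\quad(a\le-r,\ c\ge r).
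\]
If $n\ge2r$ and $\Pi_r'$ denotes $\Pi_r$ evaluated at $(g_{n-r+1},\dots,g_n,g_1,\dots,g_r)$, then also
\[
\Pb\big(2(Z_n^{-1}x_0,Z_nx_0)_{x_0}>\Pi'_r\big)\le C/r.
\]
\end{lem}

\begin{proof}
All Gromov products in this proof are based at $x_0$. For $k\ge0$, let $B_k$ be the event that at least one of the following holds:
\[
(x_{2^k},x_{2^{k+1}})\le\kappa2^k-\delta,\quad
(x_{-2^k},x_{-2^{k+1}})\le\kappa2^k-\delta,\quad
(x_{-2^k},x_{2^k})>\kappa2^{k-1}.
\]
By \eqref{eq:escape} and \eqref{eq:tail}, $\Pb(B_k)\le C2^{-7k/2}$. Fix $k_1\ge 0$ with $\kappa2^{k_1-1}>4\delta$, and put
\[
\Pi_r=4\kappa\Big(2^{k_1}+\sum_{k:\,2^{k+1}\le r}2^k\mathbf 1_{B_k}\Big).
\]
The $L^2$ estimates follow from $\|2^k\mathbf 1_{B_k}\|_2\le C2^{-3k/4}$.

Let $l$ be the largest integer with $2^{l+1}\le r$. We may assume that $l\ge k_1$. Outside an event of probability $C/r$, the event $B_l$ does not occur, and both $(x_{2^l},x_c)$ and $(x_{-2^l},x_a)$ exceed $\kappa2^l-\delta$. Suppose this is the case, and let $k\in[k_1,l]$ be minimal such that none of $B_k,\dots,B_l$ occurs. Downward induction gives $(x_{2^j},x_c)\ge\kappa2^j-2\delta$ for $k\le j\le l$, because
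\[
\min\{\kappa2^j-\delta,\ \kappa2^{j+1}-2\delta\}-\delta=\kappa2^j-2\delta .
\]
Similarly $(x_{-2^k},x_a)\ge\kappa2^k-2\delta$. Applying hyperbolicity twice, we get
\[
\kappa2^{k-1}\ge(x_{-2^k},x_{2^k})\ge\min\{\kappa2^k-2\delta,\ (x_a,x_c)\}-2\delta .
\]
Since $\kappa2^{k-1}>4\delta$, this forces $(x_a,x_c)\le\kappa2^{k-1}+2\delta$, so $\Psi_{a,0,c}\le\kappa2^{k+1}$. Either $k=k_1$ or $B_{k-1}$ occurs, and in both cases $\kappa2^{k+1}\le\Pi_r$.

The probability estimate used only the law of $(g_i)_{-r<i\le r}$ and the separate laws of $(g_i)_{a<i\le0}$ and $(g_i)_{0<i\le c}$. It therefore applies, with $a=-n$ and $c=n$, to the $n$-periodic extension of $g_1,\dots,g_n$. This is the last assertion.
\end{proof}

We write $\Pi_r(b)$ and $\Pi(b)$ for the translates of these variables to time $b$.

\section{A Stationary Model for the Distance}\label{sec:model}

\subsection{Interactions}

We use the Hoeffding decomposition \cite{Ho}. For a finite non-empty set $\Lambda\subset\Z$, let $H_\Lambda$ be the space of square integrable functions of $(g_i)_{i\in\Lambda}$ whose integral in each single one of these variables vanishes. Then $L^2$ is the orthogonal sum of the constants and the spaces $H_\Lambda$, and $\E_I-\E$ is the projection onto $\bigoplus_{\Lambda\subset I}H_\Lambda$. Say that $b\in\Z$ \emph{splits} $\Lambda$ if $\min\Lambda\le b<\max\Lambda$. The projection onto the sum of the $H_\Lambda$ with $\Lambda$ split by $b$ is
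\[
P_b=\mathrm{Id}-\E_{\le b}-\E_{>b}+\E .
\]

The next lemma takes the place of the martingale approximations in \cite{Bj,BQ}.

\begin{lem}\label{lem:model}
There are $f_\Lambda\in H_\Lambda$, equivariant under translations of $\Z$, such that the sums
\[
Y_{l,m}=\sum_{\Lambda\subset(l,m]}f_\Lambda,\qquad\xi_b=\sum_{b\text{ splits }\Lambda}f_\Lambda
\]
lie in $L^2$ and satisfy, almost surely,
\begin{equation}\label{eq:model}
|Y_{l,m}-Q_{l,m}+(m-l)A|\le C,\qquad|\xi_b|\le\Pi(b)+C .
\end{equation}
\end{lem}

\begin{proof}
For $a\le l\le m\le c$ we have
\[
Q_{a,c}=Q_{a,l}+Q_{l,m}+Q_{m,c}-\Psi_{a,l,m}-\Psi_{a,m,c}.
\]
By \eqref{eq:cond} and \eqref{eq:mean} it follows that
\begin{equation}\label{eq:proj}
\big|(\E_{(l,m]}-\E)Q_{a,c}-Q_{l,m}+(m-l)A\big|\le C .
\end{equation}
In particular, for fixed $\Lambda$, the $H_\Lambda$-component of $Q_{a,c}$ stays bounded in $L^2$ as $a\to-\infty$ and $c\to\infty$. Put
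\[
Q^N=\frac1N\sum_{j=1}^NQ_{-N-j,\,2N-j},
\]
and pass to a subsequence along which every $H_\Lambda$-component of $Q^N$ converges weakly. Call the limit $f_\Lambda$. Translating $Q^N$ by one step changes each component by $O(1/N)$, so the family $(f_\Lambda)$ is equivariant. The bound \eqref{eq:proj} is preserved by averages and weak limits, which gives the first inequality in \eqref{eq:model}.

For $a\le b\le c$ we have $P_bQ_{a,c}=-P_b\Psi_{a,b,c}$. Hence $|P_bQ_{a,c}|\le\Psi_{a,b,c}+C$ by \eqref{eq:cond}. So $P_bQ^N$ is bounded in $L^2$, and it converges weakly to $\xi_b$. By Lemma \ref{lem:maj} and the $L^3$ bound, $(\Psi_{a,b,c}-\Pi(b))^+$ tends to $0$ in $L^2$ as $a\to-\infty$ and $c\to\infty$. The functional $F\mapsto\|(|F|-\Pi(b)-C)^+\|_2$ is convex and continuous, hence weakly lower semicontinuous. It therefore vanishes at $\xi_b$.
\end{proof}

After adding a constant to every $\Pi_r$, we may and do assume that $|\xi_b|\le\Pi(b)$.

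For $s\ge0$, let $q_s$ be the sum of $\|f_\Lambda\|_2^2$ over the sets with $\max\Lambda=0$ and $\diam\Lambda=s$. Exactly $s$ translates of such a set are split by $0$, and $(n-s)^+$ translates lie in $(0,n]$. Thus $\sum_s sq_s=\|\xi_0\|_2^2<\infty$. Define
\[
\sigma^2=\sum_{s\ge0}q_s,\qquad v_n=\|Y_{0,n}\|_2^2=\sum_{s\ge0}(n-s)^+q_s .
\]
Then
\begin{equation}\label{eq:var}
nv_1\le v_n\le n\sigma^2\le v_n+C ,
\end{equation}
so by \eqref{eq:model}, $\sigma^2$ is the limit of $\operatorname{Var}(|Z_n|)/n$.

If $\sigma=0$, then \eqref{eq:model} gives $\big||g|-nA\big|\le C$ for all $n$ and all $g\in\supp\mu^{*n}$. Applied to the powers of $g$, this gives $\tau(g)=nA$, which contradicts non-arithmeticity. Hence $\sigma>0$.

\subsection{Summability over scales}

The strength of the interaction at scale $2^k$ is
\[
\alpha_k=\Big(\sum_{2^k\le s<2^{k+1}}sq_s\Big)^{1/2}.
\]
This is the norm of the part of $\xi_b$ carried by sets with diameter in $[2^k,2^{k+1})$. In particular $\alpha_k\le\|\xi_0\|_2$.

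\begin{lem}\label{lem:key}
$\sum_{k\ge0}\alpha_k<\infty$.
\end{lem}

We first need an inequality for minima. We write $\sd$ for standard deviation, and $U^\pm\ge 0$ for the positive and negative parts of $U$.

\begin{lem}\label{lem:min}
Let $U_0,\dots,U_{15}$ be independent copies of $U\in L^2$. Let $W\in L^2$ satisfy $W\le\min_lU_l$, and put $D=\E U-\E W$. Then
\[
\|(U-\E U)^-\|_2\le17D+\tfrac14\sd(W),\qquad\|(W-\E W)^+\|_2\le D+\tfrac14\sd(U).
\]
\end{lem}

\begin{proof}
The second inequality follows from $W\le\frac1{16}\sum U_l$. For the first, put $a_l=(U_l-\E U)^-$, $a^*=\max_la_l$ and $u=\|a_0\|_2$. Then $a^*\le D+|W-\E W|$. Moreover,
\[
\E a_0=\tfrac12\E|U_0-\E U|\le\tfrac12\E|U_0-U_1|=\E U-\E\min\{U_0,U_1\}\le D,
\]
so $\E a^*\le16D$. By independence and the Cauchy--Schwarz inequality,
\[
16u^2\le\E\Big[a^*\sum_la_l\Big]
=16\,\E a_0\,\E a^*+\E\Big[a^*\sum_l(a_l-\E a_l)\Big]
\le16u\,\E a^*+4u\|a^*\|_2 .
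\]
Hence $u\le16D+\frac14(D+\sd(W))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Each real interval $[\xi_b-\Pi(b),\xi_b+\Pi(b)]$ contains $0$. For a finite interval $I\subset\Z$, write the intersection of these intervals over $b\in I$ as $[V_-(I),V_+(I)]$. Thus
\[
V_-(I)=\max_{b\in I}(\xi_b-\Pi(b)),\qquad V_+(I)=\min_{b\in I}(\xi_b+\Pi(b)).
\]
Its length $w(I)=V_+(I)-V_-(I)$ satisfies $0\le w(I)\le2\Pi(b)$ for $b\in I$, and
\begin{equation}\label{eq:nested}
0\le V_+(I)-V_+(I')\le w(I)-w(I')\qquad\text{if }I\subset I'.
\end{equation}
For $I$ of length $2^j$, put $m_j=\E w(I)$, $\gamma_j=\sd(w(I))$ and $\gamma_j^\pm=\|(w(I)-m_j)^\pm\|_2$. These numbers are bounded by $2\|\Pi\|_2$, and $m_j$ is non-negative and non-increasing. Therefore
\begin{equation}\label{eq:tele}
\sum_{j\ge0}(m_j-m_{j+\ell})\le\ell m_0\qquad(\ell\ge1).
\end{equation}
We shall bound $\sum\alpha_k$ by means of this telescoping sum. Fix an integer $L\ge1$, to be chosen at the end. Below, $K$ denotes absolute constants and $C_L$ denotes constants which may also depend on $L$. Neither depends on the summation limit $J$.

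\smallskip
\emph{Step 1: localization.} Let $n=2^j$, $r=2^{j+L}$ and $I=[b_0,b_0+n)$. Write $\xi_b=\xi_b^r+\eta_b$, where $\xi_b^r$ collects the terms with $\diam\Lambda<r$. Define $V_\pm^r(I)$ and $w^r(I)$ by the formulas above, with $\xi_b^r$ and $\Pi_r(b)$ in place of $\xi_b$ and $\Pi(b)$. These variables depend only on the $g_i$ with $b_0-r<i<b_0+n+r$, a set of indices of diameter less than $3r$.

For $b\in I$,
\[
\eta_b-\eta_{b_0}=\sum_{\substack{b_0<\min\Lambda\le b\\ \diam\Lambda\ge r}}f_\Lambda\;-\sum_{\substack{b_0<\max\Lambda\le b\\ \diam\Lambda\ge r}}f_\Lambda .
\]
The second sum is a martingale in $b$. The terms of the first, grouped by $\min\Lambda$, are martingale differences when read from right to left. In both cases each increment has variance $\sum_{s\ge r}q_s\le\sum_{k\ge j+L}2^{-k}\alpha_k^2$. Doob's inequality gives
\[
\Big\|\max_{b\in I}|\eta_b-\eta_{b_0}|\Big\|_2\le6\sum_{k\ge j+L}2^{(j-k)/2}\alpha_k .
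\]
Also $\|\max_{b\in I}|\Pi(b)-\Pi_r(b)|\|_2\le C\sqrt n\,r^{-3/4}\le C2^{-j/4}$. Let $e_j$ be the sum of these two bounds. Then
\begin{equation}\label{eq:loc}
\|V_\pm(I)-\eta_{b_0}-V_\pm^r(I)\|_2\le e_j,\qquad\|w(I)-w^r(I)\|_2\le2e_j .
\end{equation}
Since $(\alpha_k)$ is bounded, exchanging the order of summation gives, for every $J$,
\begin{equation}\label{eq:err}
\sum_{j\le J}e_j\le K2^{-L/2}\sum_{k\le J}\alpha_k+C .
\end{equation}

\smallskip
\emph{Step 2: fluctuations of the width.} Put $\ell=L+6$. The intervals $I_l=[4rl,4rl+n)$, $0\le l\le15$, lie in $I'=[0,64r)$, which has length $2^{j+\ell}$. The variables $U_l=w^r(I_l)$ are independent and identically distributed. By \eqref{eq:nested}, the variable
\[
W=w(I')-\sum_l|w(I_l)-U_l|
\]
is at most $\min_lU_l$, and $\|W-w(I')\|_2\le32e_j$ by \eqref{eq:loc}. Lemma \ref{lem:min} therefore yields
\begin{align*}
\gamma_j^-&\le17(m_j-m_{j+\ell})+\tfrac14\gamma_{j+\ell}+Ke_j,\\
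\gamma_{j+\ell}^+&\le(m_j-m_{j+\ell})+\tfrac14\gamma_j+Ke_j .
\end{align*}
Sum these over $j\le J$. Shifting an index by $\ell$ changes a sum by at most $C_L$. Using $\gamma_j\le\gamma_j^++\gamma_j^-$ and \eqref{eq:tele}, and absorbing $\frac12\sum_{j\le J}\gamma_j$ in the left side, we obtain
\begin{equation}\label{eq:gamma}
\sum_{j\le J}\gamma_j\le C_L+K\sum_{j\le J}e_j .
\end{equation}

\smallskip
\emph{Step 3: recovering the interactions.} Apply \eqref{eq:nested} to $I_0\subset I'$ and to $I_2\subset I'$. This gives
\[
\|V_+(I_0)-V_+(I_2)\|_2\le2(m_j-m_{j+\ell}+\gamma_j+\gamma_{j+\ell}).
\]
By \eqref{eq:loc}, the difference $V_+(I_0)-V_+(I_2)$ is within $2e_j$, in $L^2$, of
\[
\eta_0-\eta_{8r}+V_+^r(I_0)-V_+^r(I_2).
\]
Project onto the sum of the $H_\Lambda$ with $4r\le\diam\Lambda<8r$. The last two terms project to zero. The projections of $\eta_0$ and $\eta_{8r}$ both have norm $\alpha_{j+L+2}$. They are orthogonal, because no such set is split by both $0$ and $8r$. Hence
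\[
\sqrt2\,\alpha_{j+L+2}\le2(m_j-m_{j+\ell}+\gamma_j+\gamma_{j+\ell})+2e_j .
\]
Summing, and using \eqref{eq:tele}, \eqref{eq:gamma} and \eqref{eq:err}, we find
\[
\sum_{k\le J}\alpha_k\le C_L+K2^{-L/2}\sum_{k\le J}\alpha_k .
\]
Choose $L$ with $K2^{-L/2}\le\frac12$, and let $J\to\infty$.
\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

Define $h$ and $\rho\ge0$ by
\[
h(g_1)=A+Y_{0,1},\qquad\rho^2=\sigma^2-v_1 .
\]
By \eqref{eq:model}, $h(g)-|g|$ is bounded, and $T_1$ has mean $A$ and variance $\sigma^2$. Let $\varphi_n$ be the characteristic function of $Y_{0,n}$. That of $T_1-A$ is $\psi(t)=\varphi_1(t)e^{-\rho^2t^2/2}$. Fix $t_0\in(0,1]$ such that $|\psi(t)|\le e^{-\sigma^2t^2/4}$ for $|t|\le t_0$.

\subsection{Characteristic functions}

\begin{lem}\label{lem:cf}
For all $n\ge1$ and $t\in\R$,
\begin{gather}
|\varphi_n(t)-\psi(t)^n|\le C(n|t|^3+t^2),\label{eq:cf}\\
|\varphi_n(t)|\le C\big(e^{-cnt^2}+|t|^{3/4}\big).\label{eq:decay}
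\end{gather}
\end{lem}

\begin{proof}
Let $n=l+m$ with $l,m\ge1$. Put $Y'=Y_{0,l}$, $Y''=Y_{l,n}$, $W=Y'+Y''$ and $\zeta=Y_{0,n}-W$. Then $\zeta$ is the sum of the $f_\Lambda$ over the sets $\Lambda\subset(0,n]$ split by $l$, and $\E\zeta^2=v_n-v_l-v_m$. By \eqref{eq:model} we have $|\zeta|\le\Psi+C$, where $\Psi=\Psi_{0,l,n}$. Thus $\|\zeta\|_3\le C$, and
\begin{equation}\label{eq:taylor}
\varphi_n(t)=\varphi_l(t)\varphi_m(t)+it\,\E[\zeta e^{itW}]-\tfrac12t^2\,\E[\zeta^2e^{itW}]+O(|t|^3).
\end{equation}

We begin with the linear term. Let $\zeta_k$ be the part of $\zeta$ with $2^k\le\diam\Lambda<2^{k+1}$, and put $s=2^{k+1}$. Then $\|\zeta_k\|_2\le\alpha_k$, and $\zeta_k=0$ unless $2^k<n$. The variable $\zeta_k$ depends only on the indices in $(l-s,l+s]$, and $\E_{\le l}\zeta_k=\E_{>l}\zeta_k=0$. Therefore $\E[\zeta_ke^{itW}]=\E[\zeta_ku'u'']$, where
\[
u'=(\E_{(l-s,l]}-\E)e^{itY'},\qquad u''=(\E_{(l,l+s]}-\E)e^{itY''}.
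\]
Let $\tilde Y=Y_{0,(l-s)^+}$. The projection defining $u'$ annihilates $e^{it\tilde Y}$. The difference $Y'-\tilde Y$ involves only sets with $l-s<\max\Lambda\le l$, so it has norm at most $\sigma\sqrt s$. Hence $\|u'\|_2\le\sigma|t|\sqrt s$, and the same bound holds for $u''$. As $u'$ and $u''$ are independent,
\begin{equation}\label{eq:lin}
|\E[\zeta e^{itW}]|\le2\sigma^2t^2\sum_{2^k<n}2^k\alpha_k .
\end{equation}

For the quadratic term, use $\Psi\le2Q_{0,l}$ together with \eqref{eq:cond} and \eqref{eq:var}:
\[
\E[\Psi^2|Y'|]\le C\,\E\big[\Psi^{7/4}Q_{0,l}^{1/4}|Y'|\big]
\le C\|Q_{0,l}^{1/4}\|_2\|Y'\|_2\le Cn^{3/4}.
\]
The same bound holds for $Y''$. Consequently,
\begin{equation}\label{eq:quad}
\big|\E[\zeta^2e^{itW}]-\varphi_l(t)\varphi_m(t)\E\zeta^2\big|
\le|t|\,\E\big[\zeta^2(|W|+\E|W|)\big]\le C|t|n^{3/4}.
\end{equation}

Put $\beta(n)=n^{3/4}+\sum_{2^k<n}2^k\alpha_k$. Combining \eqref{eq:taylor}, \eqref{eq:lin} and \eqref{eq:quad} with the bound $|e^{-y}-1+y|\le y^{3/2}$ for $y\ge0$, we get
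\[
\big|\varphi_n(t)-\varphi_l(t)\varphi_m(t)e^{-(v_n-v_l-v_m)t^2/2}\big|\le C|t|^3\beta(n).
\]
The functions $\chi_n(t)=\varphi_1(t)^ne^{-(v_n-nv_1)t^2/2}$ satisfy this recursion with no error, and they have modulus at most $1$. Thus $\varepsilon_j=\max_{n\le2^j}|\varphi_n(t)-\chi_n(t)|$ satisfies
\[
\varepsilon_0=0,\qquad\varepsilon_j\le2\varepsilon_{j-1}+C|t|^3\beta(2^j).
\]
By Lemma \ref{lem:key}, $\sum_j2^{-j}\beta(2^j)\le C+\sum_k\alpha_k<\infty$. Hence $|\varphi_n(t)-\chi_n(t)|\le Cn|t|^3$. Finally, $|\chi_n(t)-\psi(t)^n|\le Ct^2$ by \eqref{eq:var}. This proves \eqref{eq:cf}.

In proving \eqref{eq:decay} we may assume that $0<|t|\le t_0$. Take $l=\min\{n,\lceil|t|^{-9/4}\rceil\}$. Since $\E|\zeta|\le C$, the decomposition above and \eqref{eq:cf} give
\[
|\varphi_n(t)|\le|\varphi_l(t)|+C|t|\le e^{-\sigma^2lt^2/4}+C|t|^{3/4}.
\]
If $l<n$, then $lt^2\ge|t|^{-1/4}$, and the exponential is itself $O(|t|^{3/4})$.
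\end{proof}

\subsection{Reduction to six independent blocks}

The bound \eqref{eq:decay} is too weak to be used directly in a smoothing inequality, but a fixed power of it suffices. We therefore cut the walk into independent blocks.

For a real random variable $U$ with characteristic function $\varphi$, put $\conc(U)=\sup_x\Pb(x\le U\le x+1)$. Adding an independent variable does not increase $\conc$. We use Esseen's inequalities (see \cite[Chapter 1]{Pe}): for $0<\theta\le1$,
\begin{equation}\label{eq:esseen}
\conc(U)\le\frac C\theta\int_{-\theta}^\theta|\varphi(t)|\,dt,\qquad\int_{-1}^1|\varphi(t)|^2\,dt\le C\conc(U).
\end{equation}

For $n\ge12$, choose $0=b_0<\dots<b_6=n$ with all gaps equal to $\lfloor n/6\rfloor$ or $\lceil n/6\rceil$. Let $S_n$ be the sum of the six independent variables $Y_{b_{i-1},b_i}$. A different recursive bound for concentration probabilities plays a similar part in \cite{CSXZ}.

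\begin{lem}\label{lem:blocks}
We have $\conc(Y_{0,n})\le Cn^{-1/2}$ and $\conc(S_n)\le Cn^{-1/2}$. If $U$ is $|Z_n|-nA$ or $\tau(Z_n)-nA$, then
\[
\sup_x|\Pb(U\le x)-\Pb(S_n\le x)|\le Cn^{-1/2}.
\]
\end{lem}

\begin{proof}
Every isometry $g$ satisfies
\[
0\le|g|-\tau(g)\le2(g^{-1}x_0,gx_0)_{x_0}+2\delta+1 .
\]
The upper bound is trivial if $|g|$ is smaller than the right side. Otherwise we apply the chain inequality \cite[Lemma 3.7]{Go22} to the points $y_i=g^ix_0$. It states that if $(y_{i-1},y_{i+1})_{y_i}\le R$ and $d(y_i,y_{i+1})\ge2R+2\delta+1$ for all $i$, then $d(y_0,y_k)\ge\sum_{i<k}(d(y_i,y_{i+1})-2R-2\delta)$.

Let $U$ be either variable in the statement, or $Y_{0,n}$. By \eqref{eq:model},
\[
|U-S_n|\le C+\sum_{i=1}^5\Psi_{0,b_i,b_{i+1}}+2(Z_n^{-1}x_0,Z_nx_0)_{x_0}.
\]
Put $r=\lfloor n/6\rfloor$, $R_i=\Pi_r(b_i)$ for $1\le i\le5$, and $R_6=\Pi_r'$. By Lemma \ref{lem:maj}, $|U-S_n|\le C+\sum_iR_i$ outside an event of probability $C/n$. Each $R_i$ has bounded expectation and depends on only two of the six blocks.

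Let $\conc_n^*$ be the largest value of $\conc$ on a sum of four of the variables $Y_{b_{i-1},b_i}$. Conditioning, for each $i$, on the two blocks which determine $R_i$, we obtain
\begin{equation}\label{eq:transfer}
\begin{aligned}
|\Pb(U\le x)-\Pb(S_n\le x)|&\le\sum_{i=1}^6\Pb(|S_n-x|\le C+6R_i)+\frac Cn\\
&\le C\Big(\conc_n^*+\frac1n\Big).
\end{aligned}
\end{equation}
Since $\conc(S_n)\le\conc_n^*$, it remains to bound $\conc_n^*$ and $\conc(Y_{0,n})$. Taking $U=Y_{0,n}$ in \eqref{eq:transfer} shows that $\conc(Y_{0,n})\le C(\conc_n^*+1/n)$.

By \eqref{eq:decay}, $|\varphi_m(t)|^4\le Ce^{-cmt^2}+C|t|^{3/2}|\varphi_m(t)|^2$. H\"older's inequality and \eqref{eq:esseen} give
\begin{equation}\label{eq:conc}
\conc_n^*\le\frac C\theta\max_m\int_{-\theta}^\theta|\varphi_m(t)|^4\,dt
\le\frac C{\theta\sqrt n}+C\sqrt\theta\,\max_m\conc(Y_{0,m}),
\end{equation}
where $m$ ranges over $\lfloor n/6\rfloor$ and $\lceil n/6\rceil$, and $C$ does not depend on $\theta$. Hence $a_n=\sqrt n\,\conc(Y_{0,n})$ satisfies
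\[
a_n\le C/\theta+C\sqrt\theta\max_{m<n}a_m\qquad(n\ge12).
\]
Fixing $\theta$ with $C\sqrt\theta\le\frac12$ shows that $(a_n)$ is bounded. Now \eqref{eq:conc} gives $\conc_n^*\le Cn^{-1/2}$, and \eqref{eq:transfer} completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n$ is large. By Lemma \ref{lem:blocks}, it suffices to compare $S_n$ with $T_n-nA$. Both have concentration $O(n^{-1/2})$; for $T_n$ this follows from \eqref{eq:esseen} with $\theta=t_0$.

Let $G$ be an independent variable with density proportional to $(\sin(t_0x/4)/x)^4$. Then $\E|G|<\infty$, and the characteristic function of $G$ vanishes outside $[-t_0,t_0]$. Adding $G$ to a variable $U$ changes its distribution function by at most $(1+\E|G|)\conc(U)$. By Fourier inversion, it is therefore enough to show that
\begin{equation}\label{eq:goal}
\int_{-t_0}^{t_0}\Big|\prod_{i=1}^6\varphi_{n_i}(t)-\psi(t)^n\Big|\,\frac{dt}{|t|}\le\frac C{\sqrt n},\qquad n_i=b_i-b_{i-1}.
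\end{equation}

On $|t|\le n^{-1/3}$, replace the six factors one at a time by $\psi^{n_i}$. By Lemma \ref{lem:cf}, the integrand is at most
\[
C(nt^2+|t|)\big(e^{-cnt^2}+|t|^{15/4}\big).
\]
Its integral over this range is $O(n^{-1/2})+O(n^{-5/4})$.

On $n^{-1/3}\le|t|\le t_0$, use $|\psi(t)|^n\le e^{-cnt^2}$ and the bound
\[
|\varphi_{n_i}(t)|^6\le Ce^{-cnt^2}+C|t|^3|\varphi_{n_i}(t)|^2,
\]
which follows from \eqref{eq:decay}. By \eqref{eq:esseen} and Lemma \ref{lem:blocks}, this range contributes at most
\[
Cn^{1/3}e^{-cn^{1/3}}+C\sum_{i=1}^6\int_{-1}^1|\varphi_{n_i}(t)|^2\,dt\le\frac C{\sqrt n}.
\]
This proves \eqref{eq:goal}.
\end{proof}

The last step uses the following classical result.

\begin{thm}[Ibragimov \cite{Ib}]
Let $U$ be a centered real variable with variance $\sigma^2\in(0,\infty)$. Let $D_n$ be the Kolmogorov distance between $\Phi$ and the law of $(U_1+\dots+U_n)/(\sigma\sqrt n)$, where the $U_i$ are independent copies of $U$.
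\begin{enumerate}
\item[(a)] For $2<p<3$, $D_n=O(n^{1-p/2})$ if and only if $\E[U^2;|U|>z]=O(z^{2-p})$ as $z\to\infty$.
\item[(b)] $D_n=O(n^{-1/2})$ if and only if $\E[U^2;|U|>z]=O(z^{-1})$ and $\E[U^3;|U|\le z]=O(1)$ as $z\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:BE}]
Take $U=T_1-A$. By Theorem \ref{thm:main}, $|\Delta_n-D_n|\le Cn^{-1/2}$, and the same holds for the translation length. The variable $U$ differs from $|g_1|$ by a bounded term and a Gaussian one.

The condition in (a) is equivalent to $\Pb(|U|>z)=O(z^{-p})$, and hence to $\mu\{|g|>z\}=O(z^{-p})$. This proves (2).

Since $|g_1|\ge0$, the negative part of $U$ has moments of all orders. The second condition in (b) is thus equivalent to $\E|U|^3<\infty$, which in turn implies the first condition. This proves (1).
\end{proof}

\begin{rema}
Let $f$ be a quasimorphism on a countable group, and put $Q_{a,b}=f(g_{a+1}\cdots g_b)$. Then $|\Psi_{a,b,c}|$ is bounded, so every estimate on the defect used above is immediate, with $|\Psi|$ in place of $\Psi$ and a constant $\Pi$. If $f(g_1)\in L^2$ and $\sigma>0$, the same proof gives Theorem \ref{thm:main} for $f(Z_n)$, with $h-f$ bounded. In particular, the non-degenerate central limit theorem of Bj\"orklund and Hartnick \cite{BH} holds on countable groups with rate $n^{-1/2}$ whenever $f(g_1)\in L^3$.
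\end{rema}

\end{document}
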